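\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{ass}[theo]{Assumption}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\bullet$\vspace{0.25cm}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\bL}{\bar\Lambda_n}
\newcommand{\qm}{q_{\min}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\spt}{\operatorname{sp}}

\title{Short proofs of the error bounds for radius estimation in variable-neighborhood random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimator of the context radius in a variable-neighborhood random field introduced by L\"ocherbach and Orlandi (2011). We give short, self-contained proofs of their bounds on the probabilities of overestimation and underestimation. The only results quoted are the inequalities of Hoeffding and Pinsker. Our bounds are explicit and somewhat stronger than the original ones. We also isolate a nondegeneracy property on which the original proof for underestimation relies, and we show that the conclusion is false without it.
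\end{abstract}

\section{Introduction}

We consider random fields on $\Z^d$, with values in a finite alphabet, in which the conditional law of a symbol is determined by finitely many surrounding symbols. These symbols form the {\it context} of the site, and their number may change with the configuration. Such fields were introduced by L\"ocherbach and Orlandi (2011), \cite{LO}, as a spatial version of the variable-length Markov chains of Rissanen (1983), \cite{R}.

In \cite{LO} the radius of the context of each site is estimated from one realization, by likelihood ratio tests between consecutive radii. The main result has two halves, Theorems 3.5 and 3.9 of that paper. Let $N$ be the number of sites examined. If the one-point conditional probabilities are bounded away from zero, the probability that some radius is overestimated is at most of order $(\log N)^{(d+1)/(2d)}e^{-c\sqrt{\log N}}$. If in addition the range is finite and Dobrushin's condition holds, the probability that some radius is underestimated is eventually at most $\exp(-N^{1-\epsilon})$. Our aim is to derive each half from one short lemma.

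For overestimation, \cite{LO} follows Csisz\'ar and Talata (2006), \cite{CT}. The sample is split into sublattices, as in the coding method of Besag (1974), \cite{Be}. The number of occurrences of a pattern on a sublattice is random. This is handled by a lower bound for all counts, a decomposition according to the size of the count, and a maximal inequality. We keep from \cite{CT} and \cite{LO} the sublattices, their recombination by convexity and the $\chi^2$ bound for the statistic. The other three steps can be dropped: once {\it all} symbols off the sublattice are fixed, the count is fixed too, and what remains is a binomial variable. The resulting bound holds for every sample size.

For underestimation, \cite{LO} derives $\Phi$-mixing from Dobrushin's comparison estimates. It then applies an exponential inequality of Dedecker (2001), \cite{De}, and transfers it to empirical conditional probabilities and entropies. We use none of these steps. Pinsker's inequality, applied directly to the statistic, leaves only four pattern frequencies to control for each test. Their concentration is, up to the constant, a special case of a theorem of K\"ulske (2003), \cite{K}, which also rests on the comparison estimates. We prove it from scratch, by applying Hoeffding's lemma at each step of the classical ``dusting'' proof of the uniqueness theorem of Dobrushin (1968), \cite{D}; see Simon (1993), \cite{S}, Chapter V. Obtaining concentration from a contracting Markov chain is a known idea. We refer to Djellout, Guillin and Wu (2004), \cite{DGW}, and, for single-site updates under Dobrushin's condition, to Chatterjee (2005), \cite{Ch}, and Wang and Wu (2014), \cite{WW}.

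The statement on underestimation needs two clarifications. First, the proof in \cite{LO} uses that the test at the true radius has a nonzero signal. This is automatic under one reading of the definition of a context given there. Under the other reading it can fail, and we show that whenever it fails the conclusion fails too. Thus we prove the bound for every field for which it is true. Second, the sample size from which the bound holds necessarily depends on the strength of this signal. Both points are made precise in Remark \ref{rem:compare}.

Further examples of variable-neighborhood fields were given by Cassandro, Galves and L\"ocherbach (2012), \cite{CGL}. Talata (2014), \cite{T}, and Bulinski (2016), \cite{Bu}, study neighborhood estimation for Markov random fields. Magalh\~aes et al. (2024), \cite{MPDA}, estimate a tree of contexts on $\Z^2$ by a different procedure. We know of no earlier proof of the two bounds other than that of \cite{LO}.

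Section 2 recalls the model, and Section 3 the estimator, followed by the results. Sections 4 and 5 contain one deviation inequality each, from which the two theorems are deduced in Sections 6 and 7. Section 8 contains some comments. The appendix, Section 9, justifies the two clarifications and is not used in the proofs of the theorems.

\section{Variable-neighborhood random fields}

Let $\cA$ be a finite set and $\Omega=\cA^{\Z^d}$. The coordinate maps are $X_i$, and the shifts are $(T_i\omega)(j)=\omega(i+j)$. With $\|\cdot\|$ the maximum norm, put
$$V_i(\ell)=\{j:\|j-i\|\le\ell\},\quad V_i^0(\ell)=V_i(\ell)\setminus\{i\},\quad \partial V_i(\ell)=\{j:\|j-i\|=\ell\}.$$
Throughout, $\mu$ is a probability measure on $\Omega$ consistent with a translation covariant specification $\gamma$. We only use the one-point kernels. The law $\gamma_i(\cdot|\omega)=\gamma_0(\cdot|T_i\omega)$ does not depend on $\omega(i)$, and it is the conditional law of $X_i$ under $\mu$ given all other symbols.

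\begin{definition}\label{def:field}
A set $\Gamma\subset\Z^d\setminus\{i\}$ determines $\gamma_i$ at $\omega$ if $\gamma_i(\cdot|\omega')=\gamma_i(\cdot|\omega)$ whenever $\omega'_\Gamma=\omega_\Gamma$. We call $\mu$ a variable-neighborhood random field if, for all $i$ and $\omega$, there is a smallest such set $\spt_i(\omega)$ and it is finite. The restriction of $\omega$ to $\spt_i(\omega)$ is the context of $i$.
\end{definition}

From now on $\mu$ is such a field.

\begin{example}\label{ex:main}
Let $d=1$, $0<\theta<1$ and $X_i=(U_i,S_i,Z_i)\in\{0,1\}\times\{-1,1\}^2$. Give $(X_b,\dots,X_c)$ the density
\begin{equation}\label{eq:example}
\prod_{i=b}^{c-4}(1+\theta S_iU_{i+1}U_{i+3}S_{i+4})\ \prod_{i=b}^{c-1}(1+\theta Z_iZ_{i+1})
\end{equation}
with respect to the uniform law. The set $\spt_0$ is contained in $V_0^0(4)$ and always contains $\pm1$ and $\pm2$. It contains $3$ exactly when $(U_1,U_2)\ne(0,0)$, and $4$ exactly when $U_1=U_3=1$. The rules for $-3$ and $-4$ are symmetric. This is checked in the appendix.
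\end{example}

\section{Main results and estimation procedure}

A {\it pattern} of radius $\ell\ge1$ is an element of $\cA^{V_0^0(\ell)}$. The pattern around $i$ is $X_i^\ell=(X_{i+j})_{j\in V_0^0(\ell)}$. We call a pattern $\eta$ {\it determining} if $\gamma_0(\cdot|\omega)$ is constant on $\{X_0^\ell=\eta\}$, and we then write $\gamma_0(\cdot|\eta)$ for its value. The quantity to be estimated is
\begin{equation}\label{eq:l}
l_i=\min\{\ell\ge1:\spt_i\subset V_i(\ell)\}=\min\{\ell\ge1:X_i^\ell\mbox{ is determining}\}.
\end{equation}

The field is observed in finite regions $\Lambda_n$ increasing to $\Z^d$. Put
$$\bL=\big\{i:V_i\big((\log|\Lambda_n|)^{\frac1{2d}}\big)\subset\Lambda_n\big\},\qquad R_n=\big\lfloor(\log|\bL|)^{\frac1{2d}}\big\rfloor .$$
As in \cite{LO}, the regions satisfy $R_n\sim(\log|\Lambda_n|)^{1/(2d)}$, that is, $\log|\bL|\sim\log|\Lambda_n|$. We only consider $n$ with $R_n\ge1$.

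For a pattern $\eta$ of radius $\ell$, let $N_n(\eta)$ be the number of $j\in\bL$ with $X_j^\ell=\eta$. Let $N_n(\eta,a)$ be the number of those for which also $X_j=a$, and put $\hat p_n(a|\eta)=N_n(\eta,a)/N_n(\eta)$. If $u$ has radius $\ell-1$ and $v\in\cA^{\partial V_0(\ell)}$, then $uv$ denotes the combined pattern of radius $\ell$. The test statistic and the penalty are
\begin{align}
\log L_n(u)&=\sum_{v}N_n(uv)\,D\big(\hat p_n(\cdot|uv),\hat p_n(\cdot|u)\big),\label{eq:stat}\\
\pen(\ell,n)&=\kappa\,|\cA|\,|\cA|^{|\partial V_0(\ell)|}\log|\Lambda_n|.\label{eq:pen}
\end{align}
Here $D(P,Q)=\sum_aP(a)\log(P(a)/Q(a))$, and terms with $N_n(uv)=0$ are always omitted. The statistic written $\log L_n(i,\ell)$ in \cite{LO} is $\log L_n(X_i^{\ell-1})$.

\begin{definition}\label{def:est}{\bf The estimator.}
For $i\in\bL$, let $\hat l_n(i)$ be the least $\ell\in\{1,\dots,R_n\}$ such that
$$\log L_n(X_i^{k-1})\le\pen(k,n)\quad\mbox{for all }\ell<k\le R_n .$$
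\end{definition}

\subsection{Main results}

\begin{ass}\label{ass:pos}
$\qm=\inf_{a,\omega}\gamma_0(a|\omega)>0$.
\end{ass}

We use the constants of \cite{LO}. Thus $\delta$ and $\kappa$ are chosen so that
\begin{equation}\label{eq:const}
c(\delta)=\frac{4\qm\delta}{3e}-2^d\log|\cA|>0,\qquad \kappa=5^d\sqrt{3/2}\;\delta .
\end{equation}

\begin{theo}\label{th:over}{\bf (Overestimation)}
Under Assumption \ref{ass:pos}, for every $n$,
$$\mu\big[\exists\, i\in\bL:\hat l_n(i)>l_i\big]\le2\Big(\frac32\Big)^d(\log|\bL|)^{\frac{d+1}{2d}}\exp\Big(-c(\delta)\sqrt{\log|\bL|}\Big).$$
\end{theo}

This implies Theorem 3.5 of \cite{LO}, which requires $n\ge n_0$ and has an additional error term. For underestimation, define
$$r(j,k)=\sup\Big\{\frac12\sum_a|\gamma_j(a|\omega)-\gamma_j(a|\omega')|:\ \omega=\omega'\mbox{ off }k\Big\}=r(0,k-j).$$

\begin{ass}\label{ass:dob}
There is an integer $L\ge1$ such that $r(0,k)=0$ for $\|k\|\ge L$, and $r=\sum_kr(0,k)<1$.
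\end{ass}

By Definition \ref{def:field}, $\gamma_0$ is continuous. Under Assumption \ref{ass:dob} it therefore depends only on the symbols in $V_0(L)$, so that $l_i\le L$. Put $K=|V_0(L)|=(2L+1)^d$ and
$$p(\eta)=\mu[X_0^\ell=\eta],\quad p(\eta,a)=\mu[X_0^\ell=\eta,X_0=a],\quad p(a|\eta)=p(\eta,a)/p(\eta).$$
These numbers are positive by Assumption \ref{ass:pos}. The patterns tested at the true radius form the set
$$\cU=\{X_0^{\ell-1}(\omega):\ \omega\in\Omega,\ \ell=l_0(\omega)\ge2\}.$$
It has at most $|\cA|^K$ elements. The signal of these tests is measured by
\begin{equation}\label{eq:Delta}
\Delta=\min_{u\in\cU}\ \max_{v,a}\ \big|p(uv,a)p(u)-p(uv)p(u,a)\big|,
\end{equation}
with $\Delta=1$ if $\cU$ is empty. Thus $\Delta>0$ means that for each $u\in\cU$ there are $v$ and $a$ with $p(a|uv)\ne p(a|u)$. This is exactly the property used in Section 7 of \cite{LO}, where it is regarded as a consequence of the definition of $l_i$.

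\begin{theo}\label{th:under}{\bf (Underestimation)}
Let Assumptions \ref{ass:pos} and \ref{ass:dob} hold. If $R_n\ge L$ and $\Delta^2|\bL|>2\pen(L,n)$, then
\begin{equation}\label{eq:under}
\mu\big[\exists\, i\in\bL:\hat l_n(i)<l_i\big]\le8|\cA|^K\exp\Big(-\frac{(1-r)^2\Delta^2}{32K^2}\,|\bL|\Big).
\end{equation}
In particular, if $\Delta>0$, then for every $\epsilon>0$ there is $n_0$ such that this probability is at most $\exp(-|\bL|^{1-\epsilon})$ for all $n\ge n_0$.
\end{theo}

\begin{prop}\label{prop:nec}
If Assumptions \ref{ass:pos} and \ref{ass:dob} hold and $\Delta=0$, then the probability in \eqref{eq:under} tends to $1$. This happens in Example \ref{ex:main} for small $\theta$.
\end{prop}

\begin{rem}\label{rem:compare}
We compare Theorem \ref{th:under} with Theorem 3.9 of \cite{LO}.
\begin{enumerate}
\item In \cite{LO} the context determines $\gamma_0$, and by Definition 2.4 there, $\spt_0(\omega)$ lies in every $\Gamma$ such that ``$\gamma_0(\cdot|\omega)=\gamma_0(\cdot|\omega_\Gamma)$''. This can be read in two ways.

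Suppose that the right side means the conditional law of $X_0$ given $X_\Gamma=\omega_\Gamma$. Then $\Delta>0$ is automatic. Indeed, let $\ell=l_0(\omega)\ge2$ and $uv=X_0^\ell(\omega)$. We have $p(\cdot|uv)=\gamma_0(\cdot|\omega)$ because $uv$ is determining, and $p(\cdot|u)\ne\gamma_0(\cdot|\omega)$ because $\spt_0(\omega)\not\subset V_0^0(\ell-1)$. So we obtain the bound of \cite{LO} with no added hypothesis.

Suppose instead that the equation only means that $\Gamma$ determines $\gamma_0$ at $\omega$. Then, by Theorem \ref{th:under} and Proposition \ref{prop:nec}, the bound of \cite{LO} holds if and only if $\Delta>0$.
\item For given $d$, $\cA$ and $(\Lambda_n)$, our $n_0$ depends on $\epsilon$, $\delta$, $L$, $r$ and $\Delta$. The notation $n_0(\epsilon,\delta,\qm,L)$ of \cite{LO} suppresses the last two, although the mixing rate and the signal (called $d_0$) enter the proof there too. No threshold depending only on $\epsilon,\delta,\qm,L$ exists; see Section \ref{sec:threshold}.
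\end{enumerate}
\end{rem}

\section{A deviation inequality for underestimation}

\subsection{Preliminaries}

We quote three standard facts; see Boucheron, Lugosi and Massart (2013), \cite{BLM}. Hoeffding's lemma states that a random variable $Y$ with values in an interval of length $y$ satisfies
\begin{equation}\label{eq:hl}
E\,e^{\lambda Y}\le e^{\lambda EY+\lambda^2y^2/8},\qquad\lambda\in\mathbb R .
\end{equation}
Hoeffding's inequality states that a binomial variable $Y$ with $k\ge0$ trials satisfies
\begin{equation}\label{eq:hi}
P\big[(Y-EY)^2>tk\big]\le2e^{-2t},\qquad t>0 .
\end{equation}
Pinsker's inequality gives $D(P,Q)\ge2(P(a)-Q(a))^2$ for every $a$.

\subsection{Deviation inequality}

\begin{lemma}\label{le:under}
Let Assumption \ref{ass:dob} hold. Let $B$ be an event depending only on the symbols in $V_0(L)$, and let $F=|\bL|^{-1}\sum_{i\in\bL}1_B\circ T_i$ be its empirical frequency. Then for $t>0$,
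$$\mu\big[|F-\mu(B)|>t\big]\le2\exp\big(-2(1-r)^2t^2|\bL|/K^2\big).$$
\end{lemma}

\begin{proof}
For a function $G$ of finitely many symbols, let $\osc_kG$ be the largest change in $G$ caused by changing only the symbol at $k$. Put $\gamma_jG(\omega)=\sum_a\gamma_j(a|\omega)G(\omega^{j,a})$, where $\omega^{j,a}$ is $\omega$ with $a$ placed at $j$. This is again a function of finitely many symbols. Changing the symbol at $k$ first in $G$ and then in $\gamma_j$ gives
\begin{equation}\label{eq:dust}
\osc_j(\gamma_jG)=0,\qquad\osc_k(\gamma_jG)\le\osc_kG+r(j,k)\osc_jG\quad(k\ne j).
\end{equation}
Since $\gamma_j$ is a conditional expectation under $\mu$, we also have, using \eqref{eq:hl},
\begin{equation}\label{eq:step}
\mu(\gamma_jG)=\mu(G),\qquad\mu(e^{\lambda G})\le e^{\lambda^2(\osc_jG)^2/8}\,\mu(e^{\lambda\gamma_jG}).
\end{equation}

Start from $G=F$, and place at each site $k$ the mass $x_k=|V_k(L)\cap\bL|/|\bL|$, which is at least $\osc_kF$. As $x_k\le K/|\bL|$ and $\sum_kx_k=K$, we have $\|x\|_2^2\le K^2/|\bL|$. A {\it move} at $j$ replaces $G$ by $\gamma_jG$, removes the whole mass $y$ present at $j$, and adds the mass $r(j,k)y$ at every $k$. By \eqref{eq:dust}, the mass at $k$ always bounds $\osc_kG$.

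A {\it sweep} makes one move, in any order, at each of the finitely many sites that carry mass when it begins. If the total mass is $M$ at that time, the sweep removes some amount $M'\ge M$ and puts back $rM'$. It leaves $M-(1-r)M'\le rM$. Hence the function $F_m$ reached after $m$ sweeps has $\sup F_m-\inf F_m\le r^mK$. Since $\mu(F_m)=\mu(F)$, it follows that $F_m\to\mu(F)$ uniformly. The same argument applies to $1_B$ and to every translate of $\mu$, and the limit does not depend on the measure. So all translates of $\mu$ give $B$ the same probability, and $\mu(F)=\mu(B)$.

Let $w_k$ be the total mass removed from $k$ in the first $m$ sweeps. It cannot exceed the initial mass plus the mass received:
$$w_k\le x_k+\sum_hr(0,h)\,w_{k-h}.$$
The triangle inequality gives $\|w\|_2\le\|x\|_2+r\|w\|_2$. The squares of the masses removed in the individual moves therefore add up to at most $\|w\|_2^2\le\|x\|_2^2/(1-r)^2$. Applying \eqref{eq:step} at each move and letting $m\to\infty$, we get
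$$\mu(e^{\lambda F})\le\exp\Big(\lambda\mu(B)+\frac{\lambda^2K^2}{8(1-r)^2|\bL|}\Big).$$
Markov's inequality with $\lambda=\pm4(1-r)^2t|\bL|/K^2$ gives the claim.
\end{proof}

\section{A deviation inequality for overestimation}

\begin{lemma}\label{le:over}
Let $\eta$ be a determining pattern of radius $\ell$. Put $Q=\gamma_0(\cdot|\eta)$ and $m=(\ell+1)^d$. Then for $a\in\cA$ and $t>0$,
\begin{equation}\label{eq:dev}
\mu\Big[\big(N_n(\eta,a)-Q(a)N_n(\eta)\big)^2>tN_n(\eta)\Big]\le2m\,e^{-2t/m}.
\end{equation}
\end{lemma}

\begin{proof}
Split $\bL$ into its $m$ classes modulo $(\ell+1)\Z^d$. For a class $C$ put
$$J_C=\{j\in C:X_j^\ell=\eta\},\qquad Y_C=\sum_{j\in J_C}\big(1_{\{X_j=a\}}-Q(a)\big).$$
Condition on all symbols outside $C$. This fixes $J_C$, because $V_j^0(\ell)$ does not meet $C$ when $j\in C$. Each $X_j$ with $j\in J_C$ has law $Q$ given all the other symbols, so these variables are now independent with law $Q$. By \eqref{eq:hi},
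$$\mu\big[Y_C^2>t|J_C|/m\big]\le2e^{-2t/m}.$$
If none of these $m$ events occurs, the Cauchy--Schwarz inequality gives
$$\big(N_n(\eta,a)-Q(a)N_n(\eta)\big)^2=\Big(\sum_CY_C\Big)^2\le m\sum_CY_C^2\le tN_n(\eta).$$
\end{proof}

\section{Proof of Theorem \ref{th:over}}

For every pattern $u$ and every positive law $Q$ on $\cA$,
\begin{align}
\log L_n(u)&=\sum_vN_n(uv)D\big(\hat p_n(\cdot|uv),Q\big)-N_n(u)D\big(\hat p_n(\cdot|u),Q\big)\nonumber\\
&\le\sum_{v,a}\frac{\big(N_n(uv,a)-Q(a)N_n(uv)\big)^2}{Q(a)N_n(uv)}.\label{eq:chi}
\end{align}
The equality uses $\sum_vN_n(uv,a)=N_n(u,a)$. The inequality uses $0\le D(P,Q)\le\sum_a(P(a)-Q(a))^2/Q(a)$, which follows from $\log x\le x-1$.

Suppose that $\hat l_n(i)>l_i$. Then there is $\ell$ with $l_i<\ell\le R_n$ such that $u=X_i^{\ell-1}$ satisfies $\log L_n(u)>\pen(\ell,n)$. The pattern $u$ and all its extensions $uv$ are determining, with the same law $Q\ge\qm$. The sum in \eqref{eq:chi} has at most $|\cA|\,|\cA|^{|\partial V_0(\ell)|}$ terms, so by \eqref{eq:pen} one of them exceeds $\kappa\log|\Lambda_n|$. Hence the event in \eqref{eq:dev} occurs for some $\eta=uv$ and some $a$, with
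$$t=\qm\kappa s^2,\qquad s=\sqrt{\log|\bL|}.$$
There are at most $|\cA|^{(2\ell+1)^d}$ pairs $(\eta,a)$ for each $\ell$. Lemma \ref{le:over} therefore gives
$$\mu\big[\exists\, i\in\bL:\hat l_n(i)>l_i\big]\le\sum_{\ell=2}^{R_n}2(\ell+1)^d\exp\Big((2\ell+1)^d\log|\cA|-\frac{2\qm\kappa s^2}{(\ell+1)^d}\Big).$$
For $2\le\ell\le R_n\le s^{1/d}$ we have $(\ell+1)^d\le(3/2)^ds$ and $(2\ell+1)^d\le(5/2)^ds$. By \eqref{eq:const}, each exponent is then at most
$$-\Big(\frac54\Big)^d\Big[\sqrt6\,\Big(\frac83\Big)^d\qm\delta-2^d\log|\cA|\Big]s\le-c(\delta)s .$$
So the sum is at most $2(3/2)^ds^{1+1/d}e^{-c(\delta)s}$, which is the stated bound. \hfill$\bullet$

\section{Proof of Theorem \ref{th:under}}

Write $f_n=N_n/|\bL|$. For each $u\in\cU$ fix $v$ and $a$ attaining the maximum in \eqref{eq:Delta}. Let $E$ be the event that, for every $u\in\cU$, each of the four frequencies
$$f_n(uv,a),\quad f_n(u),\quad f_n(uv),\quad f_n(u,a)$$
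is within $\Delta/8$ of the corresponding value of $p$. By Lemma \ref{le:under}, $\mu(E^c)$ is at most the right side of \eqref{eq:under}.

On $E$, replacing $p$ by $f_n$ changes each of the two products in \eqref{eq:Delta} by at most $\Delta/4$. Hence $|f_n(uv,a)f_n(u)-f_n(uv)f_n(u,a)|\ge\Delta/2$. This forces $N_n(uv)>0$, and it can be written as
$$f_n(u)f_n(uv)\,\big|\hat p_n(a|uv)-\hat p_n(a|u)\big|\ge\Delta/2 .$$
Keep only the term $v$ in \eqref{eq:stat} and apply Pinsker's inequality. Since $f_n(uv)\ge(f_n(u)f_n(uv))^2$, we obtain on $E$, for every $u\in\cU$,
\begin{equation}\label{eq:signal}
\log L_n(u)\ge2|\bL|f_n(uv)\big(\hat p_n(a|uv)-\hat p_n(a|u)\big)^2\ge\frac{\Delta^2|\bL|}2>\pen(L,n).
\end{equation}

Now suppose that $\hat l_n(i)<l_i=\ell$. Then $2\le\ell\le L\le R_n$, so $u=X_i^{\ell-1}$ belongs to $\cU$. Definition \ref{def:est} gives $\log L_n(u)\le\pen(\ell,n)\le\pen(L,n)$. By \eqref{eq:signal} this is impossible on $E$, which proves \eqref{eq:under}. The last assertion of the theorem follows because $|\bL|\to\infty$ and $\pen(L,n)=O(\log|\bL|)$. \hfill$\bullet$

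\section{Final comments}

The proof of Theorem \ref{th:over} uses neither stationarity nor uniqueness of $\mu$. It uses contexts only through the last expression in \eqref{eq:l}. With the convention $\min\emptyset=\infty$, it therefore also covers positive fields in which some contexts are infinite, such as the renewal example of \cite{LO}.

The proof of Theorem \ref{th:under} works for every $\kappa>0$. The lower bound on $\kappa$ in \eqref{eq:const} serves only to pay for the union bound over patterns in Section 6.

\section{Appendix}

We prove Proposition \ref{prop:nec} in the first two subsections, and the last claim of Remark \ref{rem:compare} in the third.

\subsection{The case $\Delta=0$}

If $\Delta=0$, there is $\omega$ with $\ell=l_0(\omega)\ge2$ such that $u=X_0^{\ell-1}(\omega)$ satisfies $p(\cdot|uv)=p(\cdot|u)$ for all $v$. Call this law $Q$. By Lemma \ref{le:under}, in probability,
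$$N_n(uv,a)-Q(a)N_n(uv)=O(|\bL|^{1/2}),\qquad N_n(uv)/|\bL|\to p(uv)>0 .$$
By \eqref{eq:chi}, $\log L_n(u)$ is bounded in probability, whereas $\pen(\ell,n)\to\infty$. Using also Theorem \ref{th:over}, we see that the following hold together with probability tending to $1$: the pattern $X_0^\ell(\omega)$ occurs around some $i\in\bL$, no radius is overestimated, and $\log L_n(u)\le\pen(\ell,n)$.

At such a site, $l_i=\ell$ by \eqref{eq:l}. The inequality in Definition \ref{def:est} holds for $k>\ell$ because $\hat l_n(i)\le\ell$, and it holds for $k=\ell$ because $X_i^{\ell-1}=u$. Hence $\hat l_n(i)\le\ell-1<l_i$.

\subsection{Continuation of Example \ref{ex:main}}

Averaging \eqref{eq:example} over $X_b$ or over $X_c$ gives the same expression for the shorter interval. So these densities define a stationary process. Its specification is positive and has finite range. Collecting the factors that contain $X_0$, we find
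$$\gamma_0\big((x,y,z)\,|\,\cdot\big)\ \propto\ \exp\big(xg+\alpha yh+\alpha z(Z_{-1}+Z_1)\big),$$
where $\tanh\alpha=\theta$ and
\begin{align*}
g&=U_2\log(1+\theta S_{-1}S_3)+U_{-2}\log(1+\theta S_1S_{-3}),\\
h&=U_1U_3S_4+U_{-1}U_{-3}S_{-4}.
\end{align*}
Thus $\gamma_0$ and the triple $(g,h,Z_{-1}+Z_1)$ determine each other.

The symbols in the set described in Example \ref{ex:main} determine this triple. Conversely, the triple can be changed by a change at any single site of that set. At site $1$ flip $Z_1$, and at site $2$ flip $U_2$. At site $3$ flip $S_3$ if $U_2=1$, or $U_3$ if $U_1=1$. At site $4$ flip $S_4$. The negative sites are symmetric. Every determining set must therefore contain the described set, which is thus $\spt_0$.

The definition in \cite{LO} also asks for a smallest determining set for each finite region $\Lambda$. By positivity, $\gamma_\Lambda(\cdot|\omega)$ and the family of laws $\gamma_i(\cdot|\xi_\Lambda\omega_{\Lambda^c})$, for $i\in\Lambda$ and $\xi_\Lambda\in\cA^\Lambda$, determine each other. So $\bigcup_{i,\xi_\Lambda}\spt_i(\xi_\Lambda\omega_{\Lambda^c})\setminus\Lambda$ is such a set.

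Assumption \ref{ass:dob} holds with $L=5$ when $\theta$ is small, since $r\to0$ as $\theta\to0$. If $U_{\pm1}=U_{\pm2}=0$, then $l_0=2$, so $\cU$ contains a pattern $u$ of radius $1$. On the other hand, the density of $(X_{-2},\dots,X_2)$ is
$$(1+\theta S_{-2}U_{-1}U_1S_2)\prod_{i=-2}^{1}(1+\theta Z_iZ_{i+1}).$$
The conditional law of $X_0$ given the other four symbols depends only on $Z_{-1}$ and $Z_1$. Hence $p(\cdot|uv)=p(\cdot|u)$ for all $v$, and $\Delta=0$. This completes the proof of Proposition \ref{prop:nec}. \hfill$\bullet$

\subsection{The threshold $n_0$}\label{sec:threshold}

Let $d=1$, $\cA=\{-1,1\}$ and $0\le J\le1/4$. Let $\mu_J$ be the Ising field with
$$\gamma_0(a|\omega)\ \propto\ \exp\big(a\,[1-2J+J\omega(-2)+J\omega(2)]\big).$$
For all these $J$ we have $\qm=1/(1+e^2)$, $L=3$ and $r\le2J\le1/2$. For $J>0$ we have $l_0\equiv2$. Moreover $\Delta>0$, because $p(\cdot|uv)=\gamma_0(\cdot|uv)$ depends on $v$.

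Under the product measure $\mu_0$ we have $l_0\equiv1$. By Theorem \ref{th:over}, $\mu_0[\hat l_n\equiv1]>3/4$ for all large $n$. For fixed $n$, the law of the sample under $\mu_J$ tends to its law under $\mu_0$ as $J\to0$, since the one-point kernels converge uniformly to a constant kernel. So for every large $n$ there is $J>0$ for which the probability of underestimation exceeds $1/2$. For $\epsilon<1$, the threshold in Theorem \ref{th:under} therefore cannot be a function of $\epsilon$, $\delta$, $\qm$ and $L$ alone.

\end{document}
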